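\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\g}{\mathfrak g}
\newcommand{\V}{\mathfrak V}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title[Module structures on $U(\h_n)$: a short proof]{A short classification of the $\W_n^+$- and $\W_n$-module structures on $U(\h_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1\le n\le\infty$. Tan and Zhao proved that the modules over the Witt algebras $\W_n^+$ and $\W_n$ which are free of rank $1$ over $U(\h_n)$ are the modules $\Omega(\Lambda_n,a,S)$ and $\Omega(\Lambda_n,a)$ respectively. We give a short self-contained proof, which also covers the Virasoro algebra. The constant vector fields act by invertible rational difference operators, and their centralizer is one-dimensional in each degree. This reduces the classification to finding a few scalars.
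\end{abstract}

\maketitle

\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B66, 17B68

\section{Introduction}

The ground field is $\C$. We write $\C^*=\C\setminus\{0\}$ and $\Z_+=\{0,1,2,\dots\}$, and $U(\g)$ stands for the enveloping algebra of a Lie algebra $\g$. Unless stated otherwise, $1\le n\le\infty$. When $n=\infty$, indices run over the positive integers, all sums are finite, and the elements of $\Z^n$ have finite support.

The Witt algebras $\W_n^+$ and $\W_n$ consist of the vector fields in $t_1,\dots,t_n$ with polynomial and with Laurent polynomial coefficients respectively. For finite $n$, their simple weight modules with finite multiplicities are known by the work of Mathieu \cite{M}, Billig and Futorny \cite{BF}, Xue and L\"u \cite{XL}, and Grantcharov and Serganova \cite{GS}.

At the opposite extreme are the modules on which the enveloping algebra of the Cartan subalgebra $\h_n$ acts freely. Examples of rank $1$ appeared in \cite{LZ,TZ2}. Nilsson \cite{N} classified the rank $1$ modules for $\mathfrak{sl}_{n+1}$, and Tan and Zhao \cite{TZ1} did so for $\W_n^+$, $\W_n$ and the Virasoro algebra. Later Williamson \cite{W} gave a direct proof for algebras of Virasoro type. Guo, Liu, L\"u and Zhao \cite{GLLZ} described the simple $\W_n$-modules that are finitely generated over $U(\h_n)$, using the weighting functor and \cite{BF}. Neither of these two works treats $\W_n^+$, which is the hard case. There the only proof we know is that of \cite{TZ1}. It solves difference equations for the action of one root vector after another, and splits into cases for each pair of variables.

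Here we prove the whole classification by a shorter route. We invert the operators by which the fields $\p/\p t_i$ act. All the modules are then given by one formula, and the subset $S$ enters only at the end, through a divisibility condition. For $n\ge2$ we compute three commutators and make no use of the case $n=1$. For $n=1$ we need one relation of degree $5$, as in \cite{TZ1}, but only its leading coefficient has to be calculated. No classification result is quoted.

Several ingredients come from earlier work. Passing to a skew Laurent ring over the rational functions is Block's method for $\mathfrak{sl}_2$ \cite{B}; see \cite{GKM} for a recent application in rank $1$. The idea closest to ours is that of G.~Liu and Y.~Zhao \cite{LiZ}, who localize $U(\W_n^+)$ at the $\p/\p t_i$ and split off the centralizer of these fields and $\h_n$ as a tensor factor. Lemma \ref{L3} is an elementary counterpart of this. Lemma \ref{L1} is the usual first step, as in \cite{N,TZ1}, and Lemma \ref{L2} is the familiar action on tensor densities (cf.\ \cite{Sh}).

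\medskip

We now describe the algebras and the modules. Put $\p_i=t_i\frac{\p}{\p t_i}$, and let $e_i$ be the standard basis vectors of $\Z^n$. The algebra $\W_n$ has the basis $t^k\p_i$ ($k\in\Z^n$, $1\le i\le n$), with
$$[t^r\p_i,t^s\p_j]=s_it^{r+s}\p_j-r_jt^{r+s}\p_i .$$
The subalgebra $\W_n^+$ is spanned by the $t^k\p_i$ with $k+e_i\in\Z_+^n$, and $\h_n$ is spanned by the $\p_i$. The vector $t^k\p_i$ has weight $k$. For $n=1$ put $d_k=t_1^k\p_1$. The Virasoro algebra $\V$ has the basis $d_k$ ($k\in\Z$) and $C$, where $C$ is central and
$$[d_k,d_l]=(l-k)d_{k+l}+\delta_{k,-l}\tfrac{k^3-k}{12}C.$$
It contains $\W_1^+$ as the span of the $d_k$ with $k\ge-1$.

Let $R=\C[x_1,\dots,x_n]$, $\Lambda_n=(\lambda_1,\dots,\lambda_n)\in(\C^*)^n$ and $a\in\C$. Write $\Lambda_n^k=\prod_i\lambda_i^{k_i}$.

\begin{definition}[\cite{LZ,TZ2}]
The $\W_n$-module $\Omega(\Lambda_n,a)$ is the space $R$ with
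$$t^k\p_i\cdot f(x)=\Lambda_n^k\,\bigl(x_i-k_i(a+1)\bigr)f(x-k).$$
For $n=1$ it is also a $\V$-module, with $C$ acting as $0$.
\end{definition}

Put $(y)_m=y(y-1)\cdots(y-m+1)$ for $m\ge1$, $(y)_0=1$, and $(y)_{-1}=(y+1)^{-1}$.

\begin{definition}[\cite{TZ1}]
For a set $S$ of indices, the $\W_n^+$-module $\Omega(\Lambda_n,a,S)$ is the space $R$ with
$$t^k\p_i\cdot f(x)=\Lambda_n^k\,\bigl(x_i-k_i(a+1)\bigr)\prod_{q\in S}(x_q+a)_{k_q}\;f(x-k).$$
For $n=1$ we write $\Omega(\lambda,a)$ when $S=\varnothing$ and $\Gamma(\lambda,a)$ when $S=\{1\}$.
\end{definition}

A denominator occurs here only if $k_i=-1$ and $i\in S$, and then it cancels against $x_i+a+1$. All these spaces are free of rank $1$ over $U(\h_n)$, since $\p_i$ acts as $x_i$. The module axioms will follow from Lemma \ref{L2}.

In Section 2 we set up the method and determine the modules which are free of rank $1$ for $\W_1^+$ (Theorem \ref{T4}) and for $\V$ (Theorem \ref{T6}). In Section 3 we show that for every $n$ they are the $\Omega(\Lambda_n,a,S)$ over $\W_n^+$ (Theorem \ref{T9}) and the $\Omega(\Lambda_n,a)$ over $\W_n$ (Theorem \ref{T10}). Together these are Theorems 2, 3, 8, 9 and 10 of \cite{TZ1}, in the numbering of the arXiv version.

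\section{$\W_1^+$- and $\V$-module structures on $\C[x]$}

The lemmas of this section hold for all $n$. Let $K$ be the fraction field of $R$. Let $\B=\bigoplus_{k\in\Z^n}\B_k$, with $\B_k=K\sigma^k$, be the algebra of difference operators on $K$, where $\sigma^k$ sends $f(x)$ to $f(x-k)$. Put $\sigma_i=\sigma^{e_i}$. A nonzero $A\in\B_k$ is invertible, and
\begin{equation}\label{shift}
\B_k=KA,\qquad A\,g(x)=g(x-k)\,A\quad(g\in K).
\end{equation}
We also recall that a rational function invariant under a nonzero translation of $x_i$ does not depend on $x_i$.

\begin{lemma}\label{L1}
Let $\g$ be $\W_n^+$, $\W_n$ or $\V$, and let $M$ be a $\g$-module which is free of rank $1$ over $U(\h_n)$. Identify $M$ with $R$ so that $\p_i$ acts as $x_i$. Then the action is given by a Lie homomorphism $\rho:\g\to\B$ such that $\rho(\p_i)=x_i$ and $\rho(X)\in R\sigma^k$ for $X$ of weight $k$.
\end{lemma}

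\begin{proof}
If $X$ has weight $k$, then $X\p_i=(\p_i-k_i)X$ in $U(\g)$, so $X\cdot f(x)=f(x-k)(X\cdot1)$. Put $\rho(X)=(X\cdot1)\sigma^k$. This map preserves brackets, because an element of $\B_k$ is determined by its value on $1$.
\end{proof}

From now on $\rho$ denotes the homomorphism attached to the module under discussion. We shall compare it with the following ones.

\begin{lemma}\label{L2}
Let $a\in\C$, let $T_i\in\B_{e_i}$ $(1\le i\le n)$ be nonzero and pairwise commuting, and put $T^k=\prod_iT_i^{k_i}$. Then
$$\rho_{T,a}(t^k\p_i)=\bigl(x_i-k_i(a+1)\bigr)T^k$$
defines a Lie homomorphism $\rho_{T,a}:\W_n\to\B$.
\end{lemma}

\begin{proof}
Put $y=x_i-r_i(a+1)$ and $z=x_j-s_j(a+1)$. By \eqref{shift},
$$[yT^r,zT^s]=\bigl(y(z-r_j)-z(y-s_i)\bigr)T^{r+s}=(s_iz-r_jy)T^{r+s}.$$
This is the image of $s_it^{r+s}\p_j-r_jt^{r+s}\p_i$, as the two terms $\pm s_ir_j(a+1)$ cancel.
\end{proof}

Take in particular
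\begin{equation}\label{T}
T_i=\lambda_i\sigma_i\quad(i\notin S),\qquad T_i=\lambda_i(x_i+a)\sigma_i\quad(i\in S).
\end{equation}
For $i\in S$ and $m\ge-1$ we have $T_i^m=\lambda_i^m(x_i+a)_m\sigma_i^m$. Hence $\rho_{T,a}$ gives the action of Definition 2 on $\W_n^+$, and for $S=\varnothing$ the action of Definition 1. So these are indeed modules.

Now let $\rho$ be as in Lemma \ref{L1}, and put $D_i=\rho(t_i^{-1}\p_i)\in R\sigma_i^{-1}$. The $D_i$ commute with each other. They are nonzero, since $[D_i,\rho(t_i\p_i)]=2x_i$. Thus
\begin{equation}\label{h}
D_i=\sigma_i^{-1}h_i\quad\text{with }0\ne h_i\in R,
\end{equation}
and $D^{-k}=\prod_iD_i^{-k_i}$ is a nonzero element of $\B_k$. For $a\in\C$, the operators $(x_i+a)D_i^{-1}$ commute with each other, and we define
\begin{equation}\label{rhoa}
\rho_a=\rho_{T,a}\quad\text{with}\quad T_i=(x_i+a)D_i^{-1}=\frac{x_i+a}{h_i}\,\sigma_i .
\end{equation}
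Since $T_i^{-1}=(x_i+a+1)^{-1}D_i$, every $\rho_a$ agrees with $\rho$ on $t_i^{-1}\p_i$ as well as on $\p_i$.

\begin{lemma}\label{L3}
Let $X\in\W_n^+$ have weight $k$. If two of the maps $\rho$, $\rho_a$ $(a\in\C)$ agree on $[t_l^{-1}\p_l,X]$ for all $l$, then their values at $X$ differ by an element of $\C D^{-k}$.
\end{lemma}

\begin{proof}
The difference is $gD^{-k}$ with $g\in K$, and it commutes with every $D_l$. By \eqref{shift}, $g(x+e_l)=g(x)$ for all $l$. Hence $g\in\C$.
\end{proof}

\begin{theorem}\label{T4}
A $\W_1^+$-module which is free of rank $1$ over $\C[d_0]$ is isomorphic to $\Omega(\lambda,a)$ or $\Gamma(\lambda,a)$ for some $\lambda\in\C^*$ and $a\in\C$.
\end{theorem}

\begin{proof}
We drop the index $1$. We have $\rho_a(d_1)=P_aD^{-1}$ and $\rho_a(d_2)=Q_aD^{-2}$, where
\begin{align*}
P_a&=(x+a)(x-a-1)=x^2-x-a(a+1),\\
Q_a&=(x+a)(x+a-1)(x-2a-2).
\end{align*}
Put $a'=-1-a$, so that $P_{a'}=P_a$. By Lemma \ref{L3}, $Q_{a'}-Q_a$ is a constant. Evaluating at $x=-a$ gives
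\begin{equation}\label{beta}
Q_{a'}=Q_a+\beta(a),\qquad\beta(a)=2a(a+1)(2a+1).
\end{equation}

By Lemma \ref{L3}, $\rho(d_1)=(P_0+c)D^{-1}$ for some $c\in\C$. Choose $a$ with $a(a+1)=-c$; we may use $a'$ in its place. For either choice, Lemma \ref{L3} applied to $d_2$ yields $b\in\C$ with
$$\rho(d_1)=P_aD^{-1},\qquad\rho(d_2)=(Q_a+b)D^{-2}.$$
As $d_{-1},d_0,d_1,d_2$ generate $\W_1^+$, we have $\rho=\rho_a$ if $b=0$, and $\rho=\rho_{a'}$ if $b=\beta(a)$. By \eqref{h} and Lemma \ref{L1},
$$h(x)\mid P_a,\qquad h(x)h(x-1)\mid Q_a+b .$$
Since $Q_a+b$ is cubic, $\deg h\le1$.

\smallskip
{\bf Case 1: $\deg h=1$.} The roots of $P_a$ are $-a$ and $-a'$, so we can make our choice of $a$ in such a way that $h=\lambda^{-1}(x+a)$ with $\lambda\in\C^*$. Then $h$ divides both $Q_a$ and $Q_a+b$, whence $b=0$. So $\rho=\rho_a$, and $T=\lambda\sigma$ in \eqref{rhoa}. The module is $\Omega(\lambda,a)$.

\smallskip
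{\bf Case 2: $h=\lambda^{-1}\in\C^*$.} We use the relation
\begin{equation}\label{five}
6[d_2,[d_1,d_2]]=[d_1,[d_1,[d_1,d_2]]],
\end{equation}
whose two sides equal $6d_5$. For $u,v\in\C$ put $X=P_uD^{-1}$ and $Y=(Q_u+v)D^{-2}$. Moving the powers of $D$ to the right by \eqref{shift}, we can write
$$6[Y,[X,Y]]-[X,[X,[X,Y]]]=\Phi(x,u,v)D^{-5},$$
where $\Phi$ is a polynomial in $x,u,v$ of degree at most $2$ in $v$. The coefficient of $v^2$ on the left is
$$6[D^{-2},[X,D^{-2}]]=-6\bigl(P_u(x)-2P_u(x-2)+P_u(x-4)\bigr)D^{-5}=-48D^{-5}.$$
For every $u$, the maps $\rho_u$ and $\rho_{-1-u}$ are homomorphisms. By \eqref{beta} and \eqref{five}, $\Phi$ therefore vanishes at $v=0$ and at $v=\beta(u)$. These are two distinct roots in the domain $\C[x,u]$, so
$$\Phi=-48\,v\,\bigl(v-\beta(u)\bigr).$$
Applying $\rho$ to \eqref{five} gives $\Phi(x,a,b)=0$, that is, $b=0$ or $b=\beta(a)$. After replacing $a$ by $a'$ if necessary, we have $\rho=\rho_a$, and $T=\lambda(x+a)\sigma$ in \eqref{rhoa}. The module is $\Gamma(\lambda,a)$.
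\end{proof}

The next lemma takes us from polynomial to Laurent polynomial vector fields.

\begin{lemma}\label{L5}
Let $M$ be a module over $\W_n$, or over $\V$ with $n=1$, whose restriction to $\W_n^+$ is isomorphic to $\Omega(\Lambda_n,a,S)$. Then $S=\varnothing$ and $M\cong\Omega(\Lambda_n,a)$.
\end{lemma}

\begin{proof}
Identify $M$ with $R$ by the given isomorphism. Then $\rho=\rho_{T,a}$ on $\W_n^+$, with $T$ as in \eqref{T}. Fix $k\ne0$ and $i$, and put
$$Z=\rho(t^k\p_i)-\rho_{T,a}(t^k\p_i)\in\B_k .$$
Choose $j$ with $k_j\ne0$, and define $m\in\Z_+^n$ by $m_l=2|k_l|$. Both $m+k$ and $2m+k$ are nonzero elements of $\Z_+^n$. So the brackets of $t^m\p_j$ and $t^{2m}\p_j$ with $t^k\p_i$ lie in $\W_n^+$, and have no central term in the case of $\V$. It follows that $Z$ commutes with $A=\rho(t^m\p_j)$ and $B=\rho(t^{2m}\p_j)$, and hence with
$$A^2B^{-1}=\frac{(x_j-c)(x_j-c-m_j)}{x_j-2c},\qquad c=m_j(a+1).$$
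This nonconstant function of $x_j$ is not invariant under translation by $k_j$. By \eqref{shift}, $Z=0$.

Thus $\rho(t^k\p_i)=\rho_{T,a}(t^k\p_i)$ for all $k$ and $i$. If some $i$ belonged to $S$, then
$$\rho(t_i^{-2}\p_i)=\frac{\lambda_i^{-2}(x_i+2a+2)}{(x_i+a+1)(x_i+a+2)}\,\sigma_i^{-2}$$
would not lie in $R\sigma_i^{-2}$. So $S=\varnothing$. Finally, for $\V$ we have $4x-\frac12\rho(C)=[\rho(d_{-2}),\rho(d_2)]=4x$ by Lemma \ref{L2}, so $\rho(C)=0$.
\end{proof}

\begin{theorem}\label{T6}
A $\V$-module which is free of rank $1$ over $\C[d_0]$ is isomorphic to $\Omega(\lambda,a)$ for some $\lambda\in\C^*$ and $a\in\C$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{T4} to its restriction to $\W_1^+$, and then Lemma \ref{L5}.
\end{proof}

\section{$\W_n^+$- and $\W_n$-module structures on $\C[x_1,\dots,x_n]$}

In the next two lemmas $2\le n\le\infty$, and $\rho$ comes from a $\W_n^+$-module which is free of rank $1$ over $U(\h_n)$. For $i\ne j$ put
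$$E_{ij}=t_it_j^{-1}\p_j=t_i\frac{\p}{\p t_j}.$$
With $T$ as in \eqref{rhoa}, we have
\begin{equation}\label{E}
\rho_a(E_{ij})=(x_j+a+1)T_j^{-1}T_i=(x_i+a)D_i^{-1}D_j .
\end{equation}

\begin{lemma}\label{L7}
There is $a\in\C$ such that $\rho(E_{ij})=\rho_a(E_{ij})$ for all $i\ne j$.
\end{lemma}

\begin{proof}
Since $[t_l^{-1}\p_l,E_{ij}]=\delta_{li}\,t_j^{-1}\p_j$, Lemma \ref{L3} applies to $\rho$ and $\rho_0$. It gives $\rho(E_{ij})=(x_i+a_{ij})D_i^{-1}D_j$ with $a_{ij}\in\C$. By \eqref{shift}, for distinct $i,j,l$,
\begin{align*}
[\rho(E_{ij}),\rho(E_{ji})]&=(x_i+a_{ij})-(x_j+a_{ji}),\\
[\rho(E_{ij}),\rho(E_{il})]&=(a_{il}-a_{ij})D_i^{-2}D_jD_l .
\end{align*}
But $[E_{ij},E_{ji}]=\p_i-\p_j$ and $[E_{ij},E_{il}]=0$. Hence $a_{ij}$ is symmetric in $i,j$ and independent of $j$, so all the $a_{ij}$ are equal. (For $n=2$ only the first identity is needed.)
\end{proof}

\begin{lemma}\label{L8}
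For this $a$, we have $\rho=\rho_a$ on $\W_n^+$.
\end{lemma}

\begin{proof}
We show that $\rho(X)=\rho_a(X)$ for $X=t^k\p_i\in\W_n^+$, by induction on $|k|=\sum_lk_l$. If $|k|\le0$, then $X$ is $t_i^{-1}\p_i$, $\p_i$ or some $E_{li}$, and the claim is already known.

Let $|k|>0$. By the induction hypothesis and Lemma \ref{L3},
$$\rho(X)-\rho_a(X)=cD^{-k}\quad\text{for some }c\in\C.$$
Choose $p$ with $k_p>0$ and any $q\ne p$. Put $E=\rho(E_{pq})=\rho_a(E_{pq})$. By \eqref{shift} and \eqref{E},
$$[E,D^{-r}]=r_pD^{-(r+e_p-e_q)}\qquad(r\in\Z^n).$$
Take $N=k_q+2$. Then $(\ad E_{pq})^NX=0$, since no weight of $\W_n^+$ has $q$-th coordinate $-2$. Applying $\rho-\rho_a$, we get
$$0=(\ad E)^N(cD^{-k})=c\,k_p(k_p+1)\cdots(k_p+N-1)\,D^{-(k+Ne_p-Ne_q)} .$$
Therefore $c=0$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{T9}
Let $1\le n\le\infty$. A $\W_n^+$-module which is free of rank $1$ over $U(\h_n)$ is isomorphic to $\Omega(\Lambda_n,a,S)$ for some $\Lambda_n\in(\C^*)^n$, some $a\in\C$ and some set $S$ of indices.
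\end{theorem}

\begin{proof}
For $n=1$ this is Theorem \ref{T4}. For $n\ge2$, Lemma \ref{L8} gives $\rho=\rho_{T,a}$ with $T_i=\frac{x_i+a}{h_i}\sigma_i$. Fix $i$ and choose $j\ne i$. By Lemma \ref{L1}, both
$$\rho(t_i\p_i)=(x_i-a-1)T_i\quad\text{and}\quad\rho(t_i\p_j)=x_jT_i$$
lie in $R\sigma_i$. As $x_i-a-1$ and $x_j$ are coprime in the unique factorization domain $R$, the polynomial $h_i$ divides $x_i+a$. So $h_i$ equals $\lambda_i^{-1}(x_i+a)$ or $\lambda_i^{-1}$ for some $\lambda_i\in\C^*$. Let $S$ be the set of those $i$ for which $h_i$ is constant. Then $T$ is given by \eqref{T}, and the module is $\Omega(\Lambda_n,a,S)$.
\end{proof}

\begin{theorem}\label{T10}
Let $1\le n\le\infty$. A $\W_n$-module which is free of rank $1$ over $U(\h_n)$ is isomorphic to $\Omega(\Lambda_n,a)$ for some $\Lambda_n\in(\C^*)^n$ and $a\in\C$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{T9} to its restriction to $\W_n^+$, and then Lemma \ref{L5}.
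\end{proof}

\end{document}
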